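\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{$L^p$ boundedness of Riesz transforms of Schr\"odinger operators on a manifold: a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $L^p$ estimates of Badr and Ben Ali for the Riesz transforms of $-\Delta+V$ on a doubling manifold, with $V$ in a reverse H\"older class. The comparison with the Laplacian is reduced to positive operators, which are estimated by H\"older's inequality and the maximal theorem. One argument covers all the ranges of $p$. It needs no polynomial volume growth, and a Gaussian upper bound replaces the Poincar\'e inequality.
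\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the theorem of Badr and Ben Ali \cite[Theorem 1.3]{BB} on the $L^p$ boundedness of $\nabla H^{-1/2}$ and $V^{1/2}H^{-1/2}$. Here $H=-\Delta+V$ acts on a complete Riemannian manifold $M$, and $V\ge0$ lies in a reverse H\"older class $RH_q$. Definitions are recalled in Section~\ref{s:prel}.

On $\mathbb R^n$, the case $q\ge n/2$ is due to Shen \cite{Sh}, and Auscher and Ben Ali \cite{AB} reached every $q>1$. Li \cite{Li} treated nilpotent Lie groups. On doubling manifolds with a Gaussian heat kernel bound, Sikora \cite{Si} obtained the range $1<p\le2$ for all locally integrable $V\geq 0$.

For $p>2$, the proof in \cite{BB} extends that of \cite{AB} to manifolds with the doubling property and the Poincar\'e inequality $(P_2)$. Its first part combines mean value inequalities, an extrapolation theorem, imaginary powers and complex interpolation. Its second part needs an improved Fefferman--Phong inequality, a Calder\'on--Zygmund decomposition in Sobolev spaces, a reverse Riesz inequality, and gradient estimates for weak solutions. None of these is used below.

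The earlier work closest to our method is Dziuba\'nski's short proof for $1<p\le 2$ on $\mathbb R^n$ \cite{Dz}; see also \cite{DZ}, and \cite[Section 3]{Ou} for a version valid on manifolds. He writes $(-\Delta)^{1/2}H^{-1/2}=I-K$ with $K$ positive, bounds $K$ on $L^1$ by Duhamel's formula, and interpolates with $L^2$. We take this decomposition from him. Our contribution is a direct estimate of $K$ which reaches the full range $p>2$ of \cite{BB}.

We now state the results. We assume the doubling property $(D_\nu)$ with exponent $\nu$ and the Gaussian upper bound $(G)$ for the heat kernel of $M$. Doubling and $(P_2)$ together imply $(G)$, so the first result contains \cite[Theorem 1.1]{BB}.

\begin{thm}\label{t:max}
Assume $(D_\nu)$ and $(G)$, and let $V\in RH_q$, $1<q\le\infty$. For some $\epsilon>0$ and all $1<p<q+\epsilon$,
\[
\|\Delta u\|_p+\|Vu\|_p\lesssim\|(-\Delta+V)u\|_p,\qquad u\in C_0^\infty(M).
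\]
\end{thm}

For the square root we need the Riesz transform of $M$ itself. Let $p_0$ be the supremum of the $p\ge2$ for which $\nabla(-\Delta)^{-1/2}$ is bounded on $L^p$. Under $(D_\nu)$ and $(G)$ this operator is bounded for $1<p\le2$ \cite{CD}, and therefore for $1<p<p_0$. If $(P_2)$ holds, then $p_0>2$ \cite{AC}. Put $q^*_\nu=\nu q/(\nu-q)$ if $q<\nu$, and $q^*_\nu=\infty$ otherwise.

\begin{thm}\label{t:main}
Assume $(D_\nu)$ and $(G)$, and let $V\in RH_q$, $1<q<\infty$. For $u\in C_0^\infty(M)$,
\begin{align}
\|V^{1/2}u\|_p&\lesssim\|H^{1/2}u\|_p, &&1<p<2q,\label{e:V}\\
\|(-\Delta)^{1/2}u\|_p&\lesssim\|H^{1/2}u\|_p, &&1<p<\max(2q,q^*_\nu),\label{e:L}\\
\|\,|\nabla u|\,\|_p&\lesssim\|H^{1/2}u\|_p, &&1<p<\min\big(p_0,\max(2q,q^*_\nu)\big).\label{e:grad}
\end{align}
\end{thm}

The theorem of Badr and Ben Ali is the following special case.

\begin{cor}\label{c:BB}
Let $M$ be doubling and satisfy $(P_2)$. Let $q>1$, $\epsilon>0$ and $V\in RH_{q+\epsilon}$.
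\begin{itemize}
\item[1.] The inequality in \eqref{e:V} holds for $1<p<2(q+\epsilon)$, and that in \eqref{e:grad} for $1<p<\min(p_0,2(q+\epsilon))$.
\item[2.] Suppose that $M$ is of polynomial type with dimensions $d\le D$, and that $q\ge D/2$. Then the inequality in \eqref{e:grad} holds
\begin{itemize}
\item[a.] for $1<p<\min(p_0,q_D^*+\epsilon)$ if $q<D$;
\item[b.] for $1<p<p_0$ if $q\ge D$.
\end{itemize}
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:main} with $q+\epsilon$ in place of $q$. In point 2 we may take $\nu=D$. The function $q\mapsto q_D^*$ has derivative at least $1$ on $(0,D)$, so $(q+\epsilon)^*_D\ge q^*_D+\epsilon$.
\end{proof}

Three comments on these statements:
\begin{itemize}
\item[1.] The condition $d\le D$ is not written in the statement of \cite[Theorem 1.3]{BB}, but it is assumed in its proof \cite[Section 8.1]{BB}. Point 2 is false without it (Section~\ref{s:ex}). For arbitrary $d,D$, Theorem~\ref{t:main} applies with $\nu=\max(d,D)$.
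\item[2.] The further conditions $D<p_0$ and $q<p_0/2$ of \cite{BB} are not needed.
\item[3.] The reverse inequality \cite[Theorem 1.4]{BB}, a step in the original proof, is neither used nor reproved here.
\end{itemize}

The next application was obtained in \cite{BB} for $p\geq 2(q+\epsilon)$ only under maximal volume growth.

\begin{cor}
Let $M$ have dimension $n$ and non-negative Ricci curvature, and let $V\in RH_q$, $1<q<\infty$. Then the inequality in \eqref{e:grad} holds for $1<p<\max(2q,q_n^*)$.
\end{cor}

\begin{proof}
We have $(D_n)$ by the Bishop--Gromov theorem, $(G)$ by \cite{LY}, and $p_0=\infty$ by \cite{Ba}.
\end{proof}

Our proof has three ingredients. Let $v_t(x)$ be, up to constants, $t$ times the mean of $V$ on $B(x,\sqrt t)$.
\begin{itemize}
\item Where $v_t$ is large, $e^{-tH}$ is small (Lemma~\ref{l:decay}). Stronger bounds of this kind are known on $\mathbb R^n$ \cite{Ku,RT}, the latter by way of the improved Fefferman--Phong inequality. The bound we need follows from H\"older's inequality.
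\item Where $v_t$ is small, $e^{t\Delta}-e^{-tH}$ is small (Lemma~\ref{l:diff}). This is the usual Duhamel estimate.
\item Any gain $\min(v_t,1/v_t)^\delta$, however small $\delta>0$ is, can be integrated against $dt/t$ (Lemma~\ref{l:sum}). This is an embedding of Carleson type. To prove it we replace $v_t$ by $tV$ under the integral sign; the integral in $t$ then does not depend on $V$.
\end{itemize}
The last point takes the place of Shen's critical radius, and it works for every $q>1$.

Section~\ref{s:prel} lists the classical facts that we use, and Section~\ref{s:def} reduces the problem to positive operators. The three lemmas are in Section~\ref{s:tools}. Theorem~\ref{t:max} and \eqref{e:V} are proved in Section~\ref{s:max}, and the rest of Theorem~\ref{t:main} in Section~\ref{s:main}. Section~\ref{s:Lie} concerns Lie groups.

\section{Preliminaries}\label{s:prel}

Throughout, $M$ is connected, complete and non-compact, with distance $\rho$ and measure $\mu$. We write $f_B$ for the mean of $f$ on a ball $B$, $\langle f,g\rangle=\int fg\,d\mu$, and $p'$ for the exponent conjugate to $p$. The constants in $\lesssim$ and $\approx$ may depend on exponents and on the constants in the hypotheses, but not on points, times or the functions being estimated.

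\subsection{The doubling property and the heat kernel}

\begin{dfn}
$M$ satisfies $(D_\nu)$ if
\begin{equation}\tag{$D_\nu$}
\mu(B(x,\lambda R))\lesssim\lambda^\nu\mu(B(x,R)),\qquad x\in M,\ R>0,\ \lambda\ge1.
\end{equation}
It satisfies $(G)$ if, for some $c>0$, the kernel of $P_t=e^{t\Delta}$ obeys
\begin{equation}\tag{$G$}
p_t(x,y)\lesssim\mu(B(x,\sqrt t))^{-1}e^{-c\rho(x,y)^2/t},\qquad x,y\in M,\ t>0.
\end{equation}
\end{dfn}

A manifold is doubling exactly when it satisfies $(D_\nu)$ for some $\nu$. It is of \emph{polynomial type} if $\mu(B(x,R))\approx R^d$ for $R\le1$ and $\mu(B(x,R))\approx R^D$ for $R\ge1$; then $(D_\nu)$ holds with $\nu=\max(d,D)$. The inequality $(P_2)$ reads $\int_B|f-f_B|^2d\mu\lesssim R^2\int_B|\nabla f|^2d\mu$ for balls $B$ of radius $R$.

On a doubling manifold the following facts are classical.
\begin{itemize}
\item $(P_2)$ implies $(G)$ \cite{Gr,SC}.
\item $P_t1=1$ \cite[Theorem 9.1]{Gr2}.
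\item The uncentered Hardy--Littlewood maximal operator $\cM$ is bounded on $L^p$ for $p>1$, and $|f|\le\cM f$ a.e.\ \cite{CW}.
\end{itemize}

\subsection{Reverse H\"older classes}

\begin{dfn}
A locally integrable $V\ge0$ is in $RH_q$, $1<q<\infty$, if $Vd\mu$ is doubling and $((V^q)_B)^{1/q}\lesssim V_B$ for all balls $B$. For $q=\infty$, the left side is replaced by $\operatorname{ess\,sup}_BV$.
\end{dfn}

This is the definition of \cite{BB}. Clearly $RH_\infty\subset RH_q$. Our theorems are immediate for $V=0$, so we exclude that case. We use two standard properties of weights \cite[Chapter I]{ST}: if $V\in RH_q$ with $q<\infty$, then $V\in RH_{q+\epsilon}$ for some $\epsilon>0$, and $V$ is a Muckenhoupt weight. The second property means that $V>0$ a.e.\ and $(V^{-\sigma})_B\lesssim(V_B)^{-\sigma}$ for some $\sigma\in(0,1]$. By H\"older's inequality,
\begin{equation}\label{e:powers}
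(V^a)_B\lesssim(V_B)^a\qquad\text{for }-\sigma\le a\le q.
\end{equation}
From now on we assume $(D_\nu)$ and $(G)$, and fix $V\in RH_q$ with $1<q<\infty$.

\section{The Schr\"odinger operator}\label{s:def}

Let $H$ be the self-adjoint operator of the form $\int(|\nabla u|^2+V|u|^2)\,d\mu$, with domain
\[
\mathcal D(H^{1/2})=\{u\in W^{1,2}(M):V^{1/2}u\in L^2\}.
\]
It is injective, because $V>0$ a.e. Set
\[
S_t=e^{-tH},\qquad Q_t=P_t-S_t.
\]
Positive operators are extended to all non-negative measurable functions by monotone convergence. Inequalities between functions hold a.e.\ for each value of the time parameters. The next two lemmas are standard.

\begin{lem}\label{l:duh}
The symmetric operators $S_t$ and $Q_t$ are positive, hence dominated by $P_t$. For $f\ge0$,
\begin{equation}\label{e:duh}
Q_sf\le\int_0^sP_\tau(VP_{s-\tau}f)\,d\tau,\qquad\qquad\int_0^\infty S_\tau V\,d\tau\le1.
\end{equation}
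\end{lem}

\begin{proof}
Let $S^n_t$ be the semigroup with potential $V_n=\min(V,n)$. Trotter's formula gives $0\le S_t^{n+1}\le S^n_t\le P_t$. By monotone convergence of forms \cite{Sim}, $S_t^n\to S_t$ strongly in $L^2$. Thus $0\le S_t\le S_t^n\le P_t$. Duhamel's formula reads
\[
P_s-S^n_s=\int_0^sP_\tau V_nS^n_{s-\tau}\,d\tau=\int_0^sS^n_\tau V_nP_{s-\tau}\,d\tau .
\]
The first expression gives the first inequality as $n\to\infty$. The second, applied to $1$, gives $\int_0^sS_\tau V_n\,d\tau\le1$. Let $n,s\to\infty$.
\end{proof}

For $f\ge0$ and $\alpha>0$ define
\[
J_\alpha f=\int_0^\infty t^\alpha S_tf\,\frac{dt}t,\qquad
Kf=\int_0^\infty\!\!\int_0^\infty Q_sS_tf\,\frac{ds}{s^{3/2}}\,\frac{dt}{t^{1/2}}.
\]

\begin{lem}\label{l:red}
If $u\in C_0^\infty(M)$, then $|u|\le J_1|(-\Delta+V)u|$. If $u\in\mathcal D(H^{1/2})$ and $f=H^{1/2}u$, then
\[
|u|\lesssim J_{1/2}|f|,\qquad\qquad|(-\Delta)^{1/2}u|\lesssim|f|+K|f|.
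\]
\end{lem}

\begin{proof}
Let $u\in C_0^\infty(M)$ and $\varphi\in L^2\cap L^\infty$. The function $h=\int_0^TS_t\varphi\,dt$ is bounded and lies in $\mathcal D(H)$, with $Hh=\varphi-S_T\varphi$. Hence
\[
|\langle u,\varphi-S_T\varphi\rangle|=|\langle(-\Delta+V)u,h\rangle|\le\big\langle J_1|(-\Delta+V)u|,|\varphi|\big\rangle.
\]
Since $H$ is injective, $S_T\varphi\to0$ in $L^2$ as $T\to\infty$. This proves the first claim.

Now let $u\in\mathcal D(H^{1/2})\subset\mathcal D((-\Delta)^{1/2})$. By the spectral theorem, with improper integrals converging in $L^2$,
\begin{equation}\label{e:sub}
u=\frac1{\sqrt\pi}\int_0^\infty S_tf\,\frac{dt}{t^{1/2}},\qquad
H^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty(u-S_su)\,\frac{ds}{s^{3/2}}.
\end{equation}
The first formula gives $|u|\lesssim J_{1/2}|f|$. Subtracting from the second its analogue for $-\Delta$, we find
\[
|f-(-\Delta)^{1/2}u|\lesssim\int_0^\infty Q_s|u|\,\frac{ds}{s^{3/2}}\lesssim K|f|.\qedhere
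\]
\end{proof}

It remains to bound the positive operators $V^\alpha J_\alpha$ and $K$. In Sections~\ref{s:tools}--\ref{s:main}, $f$ and $g$ are non-negative functions in Lebesgue spaces.

\section{Principal tools}\label{s:tools}

\subsection{Averages at scale $\sqrt t$}

Let $C_0$ be a doubling constant for both $\mu$ and $Vd\mu$. Fix $N\ge2$ with $2^{N-\nu}>C_0^q$, and put
\[
e_t(x,y)=\frac1{\mu(B(x,\sqrt t))}\Big(1+\frac{\rho(x,y)}{\sqrt t}\Big)^{-N},
\]
\[
A_tf(x)=f_{B(x,\sqrt t)},\qquad E_tf(x)=\int e_t(x,y)f(y)\,d\mu(y),\qquad v_t=tE_tV.
\]
We call $F\ge0$ \emph{$t$-moderate} if
\[
F(y)\le C\big(1+\rho(x,y)/\sqrt t\big)^mF(x),\qquad x,y\in M.
\]
In all our uses, $C$ and $m$ are independent of $t$ and $f$. Such a function is comparable to $F(x)$ on $B(x,\sqrt t)$. Products and positive powers of $t$-moderate functions are $t$-moderate.

\begin{lem}\label{l:av}
\begin{itemize}
\item[(a)] $\int A_tf\,d\mu\approx\int f\,d\mu$, and $A_tf(x)\lesssim E_tf(x)\lesssim\inf_{B(x,\sqrt t)}\cM f$.
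\item[(b)] $0<v_t<\infty$, and $E_t((tV)^a)\lesssim v_t^a$ for $-\sigma\le a\le q$.
\item[(c)] $P_\tau\lesssim(t/\tau)^{\nu/2}E_t$ for $\tau\le t$, and $P_\tau\lesssim(\tau/t)^{N/2}E_t$ for $\tau\ge t$.
\item[(d)] $E_tf$ and all real powers of $1+v_t$ are $t$-moderate.
\item[(e)] Let $\tau\le t$. Then $P_\tau F\lesssim F$ for $t$-moderate $F$, and $A_tP_\tau\lesssim E_t$.
\end{itemize}
\end{lem}

\begin{proof}
The first claim of (a) follows from Fubini's theorem and doubling. With $B=B(x,\sqrt t)$, a decomposition into annuli gives
\[
f_B\lesssim E_tf(x)\lesssim\sum_{j\ge0}2^{-j(N-\nu)}f_{2^jB},
\]
which completes (a). We have $C_0^{-j}V_B\le V_{2^jB}\le C_0^jV_B$, so \eqref{e:powers} gives $(V^a)_{2^jB}\lesssim C_0^{jq}(V_B)^a$. By the choice of $N$, it follows that $E_t(V^a)(x)\lesssim(V_B)^a$ and $E_tV(x)\approx V_B$. This is (b).

By $(G)$, $p_\tau\lesssim e_\tau$. Comparing $e_\tau$ with $e_t$ by $(D_\nu)$ gives (c). By the triangle inequality and $(D_\nu)$, the kernel $e_t$ is $t$-moderate in each variable. This gives (d), since the defining inequality is symmetric in $x,y$ and so passes to reciprocals.

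Finally, $(G)$ and $(D_\nu)$ give $\int p_\tau(x,y)(1+\rho(x,y)/\sqrt\tau)^m\,d\mu(y)\lesssim1$, whence $P_\tau F\lesssim F$. Taking $F=e_t(x,\cdot)$ and using the symmetry of $P_\tau$, we get $A_tP_\tau\lesssim E_tP_\tau\lesssim E_t$.
\end{proof}

\subsection{Decay of the Schr\"odinger semigroup}

\begin{lem}\label{l:decay}
For every $k>0$, $\ S_tf\lesssim(1+v_t)^{-k}E_tf$.
\end{lem}

\begin{proof}
Let $t/2\le\tau\le t$, so that $S_t1\le S_\tau1$. H\"older's inequality and Lemma~\ref{l:av}(b,c) give
\[
(S_t1)^{1+1/\sigma}\le S_\tau(tV)\,\big(P_\tau((tV)^{-\sigma})\big)^{1/\sigma}\lesssim\frac t{v_t}\,S_\tau V.
\]
Averaging in $\tau$ and using \eqref{e:duh}, we get $(S_t1)^{1+1/\sigma}\lesssim1/v_t$. Also $S_t1\le1$, so $S_t1\lesssim(1+v_t)^{-2\theta}$ for some $\theta>0$. If $F$ is $t$-moderate, then by Lemma~\ref{l:av}(e)
\[
S_tF\le(S_t1)^{1/2}\big(P_t(F^2)\big)^{1/2}\lesssim(1+v_t)^{-\theta}F,
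\]
and the right side is again $t$-moderate. Start from $S_tf\lesssim E_tf$ and apply this $n$ times:
\[
S_{(n+1)t}f\lesssim(1+v_t)^{-n\theta}E_tf.
\]
Choose $n\ge k/\theta$. Since $E_t\approx E_{(n+1)t}$ and $v_t\approx v_{(n+1)t}$, the lemma follows.
\end{proof}

\subsection{The difference of the two semigroups}

Put
\[
W_s=\int_0^s\big(P_\tau(V^q)\big)^{1/q}d\tau,\qquad w_s=\min(1,W_s).
\]

\begin{lem}\label{l:diff}
If $s\le t$ and $F$ is $t$-moderate, then $Q_sF\lesssim w_sF$. Moreover, for each $r$ with $q<r<\max(2q,q_\nu^*)$ there is $\gamma>1/2$ such that
\begin{align}
\big(A_t(w_s^r)\big)^{1/r}&\lesssim(s/t)^\gamma\,v_t^{q/r}(1+v_t)^{1-q/r}, &&s\le t,\label{e:small}\\
A_tw_s&\lesssim(s/t)^N\,v_t, &&s\ge t.\label{e:large}
\end{align}
\end{lem}

\begin{proof}
Let $s\le t$. By Lemma~\ref{l:av}(e), $Q_sF\le P_sF\lesssim F$. By \eqref{e:duh}, H\"older's inequality and Lemma~\ref{l:av}(e) again,
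\[
Q_sF\lesssim\int_0^sP_\tau(VF)\,d\tau\le\int_0^s\big(P_\tau(V^q)\big)^{1/q}\big(P_\tau(F^{q'})\big)^{1/q'}d\tau\lesssim W_sF.
\]
This proves the first claim.

Minkowski's inequality and Lemma~\ref{l:av}(e,b) give
\begin{equation}\label{e:Lq}
\big(A_t(W_s^q)\big)^{1/q}\le\int_0^s\big(A_tP_\tau(V^q)\big)^{1/q}d\tau\lesssim(s/t)\,v_t.
\end{equation}
With $\kappa=\max(0,1-\frac\nu{2q})$ we also have the pointwise bound
\begin{equation}\label{e:Linf}
w_s\lesssim(s/t)^\kappa(1+v_t).
\end{equation}
This is trivial if $\kappa=0$. If $\kappa>0$, it follows by integrating the inequality $(P_\tau(V^q))^{1/q}\lesssim(t/\tau)^{\nu/(2q)}v_t/t$, which comes from Lemma~\ref{l:av}(c,b).

Write $w_s^r\le W_s^q\,w_s^{r-q}$ and recall that $1+v_t$ is $t$-moderate. Then \eqref{e:Lq} and \eqref{e:Linf} give \eqref{e:small} with
\[
\gamma=\frac qr+\kappa\Big(1-\frac qr\Big)=
\begin{cases}
q/r,&q\le\nu/2,\\[2pt]
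1-\frac\nu2\big(\frac1q-\frac1r\big),&q>\nu/2.
\end{cases}
\]
In the first case $r<\max(2q,q^*_\nu)=2q$. In the second, $r<\max(2q,q^*_\nu)=q^*_\nu$, so $\frac1q-\frac1r<\frac1\nu$. In both cases $\gamma>1/2$.

For $s\ge t$, Lemma~\ref{l:av}(c,b) gives $W_s-W_t\lesssim(s/t)^{1+N/2}v_t$. Since $N\ge2$, this and \eqref{e:Lq} with $s=t$ yield \eqref{e:large}.
\end{proof}

\subsection{Summation over the scales}

\begin{lem}\label{l:sum}
Let $1<p<r<\infty$ and $\delta>0$. Let $b_t(x)\ge0$ be measurable in $(t,x)$, with
\[
\big(A_t(b_t^r)\big)^{1/r}\lesssim\min(v_t,1/v_t)^\delta\qquad\text{for all }t>0.
\]
Then $\displaystyle Tf=\int_0^\infty b_t\,E_tf\,\frac{dt}t$ satisfies $\|Tf\|_p\lesssim\|f\|_p$.
\end{lem}

\begin{proof}
We may assume $\delta\le\sigma$. Let $\omega(z)=(z^\delta+z^{-\delta})^{-1}\approx\min(z,1/z)^\delta$. By the Cauchy--Schwarz inequality and Lemma~\ref{l:av}(a,b),
\[
1\le A_t\big(\omega(tV)\big)\,A_t\big((tV)^\delta+(tV)^{-\delta}\big)\lesssim A_t\big(\omega(tV)\big)/\omega(v_t).
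\]
Thus $\omega(v_t)\lesssim A_t(\omega(tV))$.

Let $g\in L^{p'}$ and $g^*=(\cM(g^{r'}))^{1/r'}$. Since $r'<p'$, we have $\|g^*\|_{p'}\lesssim\|g\|_{p'}$. H\"older's inequality on $B=B(x,\sqrt t)$ and Lemma~\ref{l:av}(d,a) give
\[
A_t(g\,b_t\,E_tf)(x)\lesssim\omega(v_t(x))\,\inf_B\,(g^*\cM f)\lesssim A_t\big(\omega(tV)\,g^*\cM f\big)(x).
\]
Integrate in $x$, which removes $A_t$ from both sides by Lemma~\ref{l:av}(a), and then in $t$:
\[
\langle Tf,g\rangle\lesssim\int_M\Big(\int_0^\infty\omega(tV)\,\frac{dt}t\Big)\,g^*\,\cM f\,d\mu.
\]
As $0<V<\infty$ a.e., the inner integral equals $\int_0^\infty\omega(z)\frac{dz}z=\frac\pi{2\delta}$ a.e. Hence $\langle Tf,g\rangle\lesssim\|f\|_p\|g\|_{p'}$.
\end{proof}

\section{Maximal inequalities}\label{s:max}

The operator $V^\alpha J_\alpha$ is a multiple of $V^\alpha H^{-\alpha}$. For other studies of it as a positive operator, see \cite{KW}.

\begin{prop}\label{p:V}
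If $\alpha>0$ and $1<p<q/\alpha$, then $\|V^\alpha J_\alpha f\|_p\lesssim\|f\|_p$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:decay}, $V^\alpha J_\alpha f\lesssim\int_0^\infty b_tE_tf\,\frac{dt}t$ with $b_t=(tV)^\alpha(1+v_t)^{-2\alpha}$. For $r=q/\alpha$, Lemma~\ref{l:av}(a,b,d) gives
\[
\big(A_t(b_t^r)\big)^{1/r}\lesssim v_t^\alpha(1+v_t)^{-2\alpha}\le\min(v_t,1/v_t)^\alpha.
\]
Apply Lemma~\ref{l:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:max} and of \eqref{e:V}]
Lemma~\ref{l:red} and the case $\alpha=1/2$ give \eqref{e:V}. The case $\alpha=1$ gives $\|Vu\|_p\lesssim\|(-\Delta+V)u\|_p$ for $1<p<q$, and the bound for $\Delta u$ follows by subtraction. To obtain Theorem~\ref{t:max}, apply this with $q+\epsilon$ in place of $q$, where $V\in RH_{q+\epsilon}$. If $V\in RH_\infty$, apply it with every finite exponent.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

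\subsection{Comparison of the square roots}

\begin{prop}\label{p:K}
If $1<p<\max(2q,q_\nu^*)$, then $\|Kf\|_p\lesssim\|f\|_p$.
\end{prop}

\begin{proof}
Choose $r$ with $\max(p,q)<r<\max(2q,q^*_\nu)$, and set $\eta=\min(\frac1r,\frac1{3N})$. Let $g\in L^{p'}$ and $g^*=(\cM(g^{r'}))^{1/r'}\ge g$. By Lemma~\ref{l:decay},
\[
S_tf\lesssim F_t:=(1+v_t)^{-2}E_tf,
\]
and $F_t$ is $t$-moderate.

For $s\le t$, Lemma~\ref{l:diff} gives
\[
\langle Q_sS_tf,g\rangle\lesssim\langle w_sF_t,g^*\rangle.
\]
For $s>t$ we let $Q_s$ act on $g$. We have $Q_s1\lesssim w_s\le1$ by Lemma~\ref{l:diff}, and $P_s\lesssim E_s\lesssim\cM$. Therefore
\[
Q_sg\le(Q_s1)^{1/r}\big(P_s(g^{r'})\big)^{1/r'}\lesssim w_s^\eta\,g^*,
\qquad\text{so}\qquad
\langle Q_sS_tf,g\rangle\lesssim\langle w_s^\eta F_t,g^*\rangle.
\]
Substituting $s=\lambda t$ in the definition of $K$, we obtain $\langle Kf,g\rangle\lesssim\langle Tf,g^*\rangle$, where $Tf=\int_0^\infty b_tE_tf\,\frac{dt}t$ and
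\[
b_t=(1+v_t)^{-2}\Big(\int_0^1w_{\lambda t}\,\frac{d\lambda}{\lambda^{3/2}}+\int_1^\infty w_{\lambda t}^\eta\,\frac{d\lambda}{\lambda^{3/2}}\Big).
\]
Since $\eta r\le1$, Jensen's inequality gives $(A_t(w_s^{\eta r}))^{1/r}\le(A_tw_s)^\eta$. By Minkowski's inequality, \eqref{e:small} and \eqref{e:large},
\[
\big(A_t(b_t^r)\big)^{1/r}\lesssim
\frac{v_t^{q/r}}{(1+v_t)^{1+q/r}}\int_0^1\lambda^{\gamma-3/2}\,d\lambda
+\frac{v_t^\eta}{(1+v_t)^2}\int_1^\infty\lambda^{N\eta-3/2}\,d\lambda.
\]
Both integrals converge, because $N\eta<1/2<\gamma$. As $\eta\le q/r<1$, the right side is $\lesssim\min(v_t,1/v_t)^\eta$. Lemma~\ref{l:sum} now gives
\[
\langle Kf,g\rangle\lesssim\|Tf\|_p\|g^*\|_{p'}\lesssim\|f\|_p\|g\|_{p'}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
Lemma~\ref{l:red} and Proposition~\ref{p:K} give \eqref{e:L}. For $1<p<p_0$ we have $\|\,|\nabla u|\,\|_p\lesssim\|(-\Delta)^{1/2}u\|_p$, and \eqref{e:grad} follows.
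\end{proof}

\begin{rem}
The proof applies to every $u\in\mathcal D(H^{1/2})$. If $h\in L^2\cap L^p$, then $h-S_Th$ lies in the range of $H^{1/2}$, has $L^p$ norm at most $2\|h\|_p$, and tends to $h$ in $L^2$ as $T\to\infty$. By Fatou's lemma, the $L^2$ contractions $V^{1/2}H^{-1/2}$ and $\nabla H^{-1/2}$ therefore extend to bounded operators on $L^p$ in the stated ranges.
\end{rem}

\subsection{The condition $d\le D$}\label{s:ex}

We show that this condition cannot be removed from Corollary~\ref{c:BB}. The example, which plays no part in the proofs, is a regularized form of Shen's \cite[Section 7]{Sh}.

The flat manifold $M=\mathbb R\times(\mathbb R/4\mathbb Z)^2$ satisfies $(P_2)$ and is of polynomial type, with $d=3$, $D=1$ and $p_0=\infty$. For $n\ge1$ let $x_n=(4n,0,0)$ and $\rho_n=\rho(\cdot,x_n)$. On $B(x_n,1)$ put
\[
\phi_n=1+(\rho_n^2+n^{-2})^{1/4},\qquad V=\frac{\Delta\phi_n}{\phi_n},
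\]
and set $V=1$ outside these balls. Since
\[
\Delta\phi_n=(\rho_n^2+n^{-2})^{-3/4}\Big(\frac32-\frac34\,\frac{\rho_n^2}{\rho_n^2+n^{-2}}\Big),
\]
we have $V\approx(\rho_n+1/n)^{-3/2}$ on $B(x_n,1)$. As $9/4<3$, it follows that $(V^{3/2})_B\lesssim\inf_BV^{3/2}$ for every ball $B$. Hence $V\in RH_{3/2}$, and point 2b would give the gradient inequality for all $1<p<\infty$.

Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$, and let $u_n=\chi(\rho_n)\phi_n\in C_0^\infty(M)$. The functions $u_n$ and $Hu_n$ are uniformly bounded and supported in $B(x_n,1)$. Thus $\|u_n-S_su_n\|_6\lesssim\min(s,1)$, and \eqref{e:sub} gives $\|H^{1/2}u_n\|_6\lesssim1$. But on $B(x_n,\frac12)$,
\[
|\nabla u_n|=\tfrac12\rho_n(\rho_n^2+n^{-2})^{-3/4}.
\]
Since $|x|^{-1/2}\notin L^6_{loc}(\mathbb R^3)$, we get $\|\,|\nabla u_n|\,\|_6\to\infty$. The inequality fails for $p=6$.

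\section{Case of Lie groups}\label{s:Lie}

Let $G$ be a connected non-compact Lie group of polynomial growth, with Haar measure $\mu$. Let $X_1,\dots,X_k$ be left invariant vector fields satisfying H\"ormander's condition. Put $\Delta=\sum X_i^2$ and $\nabla u=(X_1u,\dots,X_ku)$, and let $\rho$ be the associated control distance. Then $G$ is of polynomial type, $P_t1=1$, and the Gaussian upper bound holds \cite{VSC}. Also $p_0=\infty$ \cite{Al}. Sections~\ref{s:def}--\ref{s:main} use only these properties and the form definition of $H$. They therefore prove the following statement, which gives the ranges of \cite[Section 9]{BB} when $d\le D$.

\begin{thm}
Theorems~\ref{t:max} and~\ref{t:main} hold on $G$, with $\nu=\max(d,D)$ and $p_0=\infty$.
\end{thm}

\begin{thebibliography}{99}

\bibitem{Al} G. Alexopoulos, An application of homogenization theory to harmonic analysis: Harnack inequalities and Riesz transforms on Lie groups of polynomial growth, \emph{Canad. J. Math.} 44 (1992), 691--727.

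\bibitem{AB} P. Auscher and B. Ben Ali, Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials, \emph{Ann. Inst. Fourier} 57 (2007), 1975--2013.

\bibitem{AC} P. Auscher and T. Coulhon, Riesz transform on manifolds and Poincar\'e inequalities, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 4 (2005), 531--555.

\bibitem{BB} N. Badr and B. Ben Ali, $L^p$ boundedness of the Riesz transform related to Schr\"odinger operators on a manifold, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 8 (2009), 725--765. Statements and numbering are quoted from arXiv:0812.1265.

\bibitem{Ba} D. Bakry, \'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee, \emph{S\'eminaire de Probabilit\'es XXI}, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

\bibitem{CW} R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

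\bibitem{CD} T. Coulhon and X. T. Duong, Riesz transforms for $1\le p\le2$, \emph{Trans. Amer. Math. Soc.} 351 (1999), 1151--1169.

\bibitem{Dz} J. Dziuba\'nski, On dimension-free and potential-free estimates for Riesz transforms associated with Schr\"odinger operators, arXiv:2412.19922.

\bibitem{DZ} J. Dziuba\'nski and J. Zienkiewicz, A characterization of Hardy spaces associated with certain Schr\"odinger operators, \emph{Potential Anal.} 41 (2014), 917--930.

\bibitem{Gr} A. Grigor'yan, The heat equation on noncompact Riemannian manifolds, \emph{Math. USSR-Sb.} 72 (1992), 47--77.

\bibitem{Gr2} A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, \emph{Bull. Amer. Math. Soc.} 36 (1999), 135--249.

\bibitem{KW} M. Kucharski and B. Wr\'obel, On $L^p$ estimates for positivity-preserving Riesz transforms related to Schr\"odinger operators, arXiv:2203.15530.

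\bibitem{Ku} K. Kurata, An estimate on the heat kernel of magnetic Schr\"odinger operators and uniformly elliptic operators with non-negative potentials, \emph{J. London Math. Soc.} (2) 62 (2000), 885--903.

\bibitem{Li} H.-Q. Li, Estimations $L^p$ des op\'erateurs de Schr\"odinger sur les groupes nilpotents, \emph{J. Funct. Anal.} 161 (1999), 152--218.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.

\bibitem{Ou} E. M. Ouhabaz, $\mathcal R$-boundedness of Riesz transforms and spectral multipliers of Schr\"odinger operators, arXiv:2610.19463.

\bibitem{RT} A. Raich and M. Tinker, Schr\"odinger operators with $A_\infty$ potentials, arXiv:1508.07150.

\bibitem{SC} L. Saloff-Coste, A note on Poincar\'e, Sobolev, and Harnack inequalities, \emph{Internat. Math. Res. Notices} 1992, no.~2, 27--38.

\bibitem{Sh} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, \emph{Ann. Inst. Fourier} 45 (1995), 513--546.

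\bibitem{Si} A. Sikora, Riesz transform, Gaussian bounds and the method of wave equation, \emph{Math. Z.} 247 (2004), 643--662.

\bibitem{Sim} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, \emph{J. Funct. Anal.} 28 (1978), 377--385.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{VSC} N. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge University Press, 1992.

\end{thebibliography}
\end{document}
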